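\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title{On the domains that support Sobolev--Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Sobolev--Poincar\'e inequality, fractional Poincar\'e inequality,
Trudinger inequality, John domain, Whitney chain, Sobolev majorant}
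\subjclass[2020]{46E35 (26D10, 31C15)}

\begin{abstract}
We characterize the bounded domains that support the classical or the
improved fractional Sobolev--Poincar\'e inequality, with no separation
hypothesis. The inequality holds if and only if the John condition holds on
average over finite bundles of Whitney chains, and if and only if every
function of finite energy has a majorant in $W^{\delta,p}(\Rn)$ with
controlled norm. We also characterize the domains that support Trudinger's
inequality, and the $(q,p)$-Poincar\'e inequalities with $q\le p$ and $p>1$.
\end{abstract}

\maketitle

\section{Introduction}

We ask which bounded domains $G$ in $\Rn$, $n\ge2$, support the
$(q,p)$-Poincar\'e inequality
\begin{equation}\label{qp}
\|u-u_G\|_{L^q(G)}\le c\,\E(u)^{1/p},\qquad u\in L^p(G).
\end{equation}
Here $1\le p,q<\infty$, $u_G$ is the mean value of $u$, and for
$\delta,\tau\in(0,1)$
\[
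\E(u)=\int_G\int_{B^n(x,\tau\dist(x,\partial G))}
\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\,dx .
\]
We let $\delta=1$ stand for the classical case $\E(u)=\int_G|\nabla u|^p$.
If $\delta p<n$ and $q=np/(n-\delta p)$, then \eqref{qp} is the
Sobolev--Poincar\'e inequality.

John domains support this inequality. For $\delta=1$ see Bogdan Bojarski,
\cite{B}. The fractional case is due to Ritva Hurri-Syrj\"anen and Antti V.
V\"ah\"akangas when $p>1$, \cite[Theorem 4.10]{HV}, and to Bart{\l}omiej
Dyda, Lizaveta Ihnatsyeva, and V\"ah\"akangas when $p=1$, \cite{DIV}.
Stephen Buckley and Pekka Koskela proved the converse for $\delta=1$ in
domains with a separation property, \cite{BK1}, and they treated Trudinger's
inequality in domains with a slice property, \cite{BK2}. Later converse
results also assume some form of separation, \cite{DIV}, \cite{Guo},
\cite{HLLW}, \cite{JKK}, \cite{SWZ}. The converse fails in general, since
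removing a suitable countable set from a ball destroys the John property but
not the classical inequality. Vladimir Maz'ya's criteria apply to all
domains, but they test the capacity of every compact subset, \cite{M}.
Piotr Haj{\l}asz, Koskela, and Heli Tuominen showed that the Sobolev
embedding forces $|G\cap B^n(x,r)|\ge cr^n$, \cite{HKT}. Yuan Zhou showed
that, for the full Gagliardo seminorm, embedding and extension are
equivalent, \cite{Z}. This equivalence fails for $\E$, as a slit square
shows, \cite{DIV}.

We give two conditions that are necessary and sufficient in every bounded
domain, Theorem \ref{main}. The first one is geometric. In a John domain
each Whitney cube is joined to a central cube by one good chain. We allow
finitely many chains, and we charge a cube with the fraction of the chains
that pass through it. The Sobolev--Poincar\'e inequality holds exactly when
the John condition holds in this averaged sense. The second condition is a
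one-sided extension property: for every $u$ there is $v$ on $\Rn$ such that
\[
|u-u_G|\le v\quad\text{in }G,\qquad
\|v\|_{W^{\delta,p}(\Rn)}\le c\,\E(u)^{1/p}.
\]
Hence the Sobolev--Poincar\'e inequality alone carries the Hardy, Lorentz,
and trace inequalities of $\Rn$ over to $G$, Remark \ref{lattice} and
Corollary \ref{trace}. The theorem also covers Trudinger's inequality for
$\delta p=n$ and boundedness for $\delta p>n$. To our knowledge it is new
also for $\delta=1$. When $q\le p$ and $p>1$, we show that the sufficient
chain conditions of \cite[Theorem 6.6]{Hu} and \cite[Theorem 3.1]{HV} become
necessary once they are averaged and weighted, Theorem \ref{small_q}. We do
not give a chain criterion for $p=q=1$, or for $q$ strictly between $p$ and
the endpoint exponent.

The main step is Proposition \ref{atoms}. It combines Maz'ya's truncation
method with the covering argument behind William Gustin's boxing inequality,
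\cite{Gu}; when $p=1$ it is a boxing inequality, compare \cite{HLLW},
\cite{PS}. In $\Rn$ such estimates belong to the theory of Wolff's
inequality, \cite[Chapter 4]{AH}. For $\delta=1$ and $p=2<n$ the underlying
comparison of capacities can also be deduced from Gaussian heat kernel
bounds, \cite{Da}. Averaging over paths is a standard tool for networks,
\cite{LP}, and families of curves have been obtained by duality from
Poincar\'e inequalities that hold on all balls, \cite{DEKS}, \cite{FO},
\cite{K}. Here only one global inequality is available.

\section{Notation and auxiliary results}

Throughout, $1\le p<\infty$, $p'=p/(p-1)$, $0<\delta\le1$, and $0<\tau<1$.
After a dilation we have $\diam(G)\le1$. We write $d(x)=\dist(x,\partial G)$
and
\[
\Gamma u(x)=\int_{B^n(x,\tau d(x))}
\frac{|u(x)-u(y)|^p}{|x-y|^{n+\delta p}}\,dy\quad(\delta<1),
\qquad \Gamma u=|\nabla u|^p\quad(\delta=1),
\]
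with $\Gamma u=0$ outside $G$. A function $u\in L^p(G)$ is \emph{admissible}
if $\E(u)=\int\Gamma u$ is finite; for $\delta=1$ this means
$u\in W^{1,p}(G)$. If $\phi$ is $1$-Lipschitz, then
$\Gamma(\phi\circ u)\le\Gamma u$.

The closed dyadic cubes of side length $2^{-k}$ form the family $\D_k$, and
$\ell(Q)$ is the side length of $Q$. Let $W$ be the Whitney decomposition of
$G$ from \cite[Chapter VI]{S}. Thus
$\diam(Q)\le\dist(Q,\partial G)\le4\diam(Q)$, the side lengths of
intersecting cubes differ by a factor of at most $4$, and the cubes
$Q^*=\frac98Q$ have bounded overlap. We fix $Q_0\in W$, and $u_\circ$ denotes
the mean value of $u$ over $\frac12Q_0$. The constant in $a\lesssim b$ may
depend on $n,p,q,\delta,\tau$, on $\ell(Q_0)$, and on the constants in the
condition that is being assumed.

\begin{definition}
A \emph{chain} for $Q\in W$ is a finite sequence of distinct Whitney cubes
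from $Q_0$ to $Q$ in which consecutive cubes intersect. A \emph{bundle} for
$Q$ is a finite list $\C_1,\dots,\C_N$ of chains for $Q$, with repetitions
allowed. Its \emph{load} is
\[
\theta_Q(A)=\frac1N\,\sharp\{i\mid A\in\C_i\},\qquad A\in W .
\]
\end{definition}

Let $\mathcal P_Q$ be the convex hull of the characteristic functions of the
chains for $Q$. The loads are the convex combinations with rational
coefficients. For functions on $W$ we use the pairing
$\langle\theta,g\rangle=\sum_A\theta(A)g(A)$ and the norms
\[
\|g\|=\Big(\sum_{A\in W}|g(A)|^p\ell(A)^{n-\delta p}\Big)^{1/p},\qquad
\|\theta\|_*=\big\|\big(\theta(A)\ell(A)^{\delta-n/p}\big)_{A\in W}
\big\|_{\ell^{p'}} .
\]
Let $Z$ be the completion of the finitely supported functions under
$\|\cdot\|_*$. Its dual consists of the functions $g$ with $\|g\|<\infty$.

The first lemma averages the chaining estimates of \cite{HV} over a bundle.

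\begin{lemma}\label{chaining}
Let $u$ be admissible, let $\theta_Q$ be the load of a bundle for $Q$, and
set $\gamma(A)=\ell(A)^{\delta-n/p}(\int_{A^*}\Gamma u)^{1/p}$. Then
\begin{equation}\label{chain_mean}
\Big(\frac1{|Q|}\int_Q|u-u_\circ|^p\Big)^{1/p}
\lesssim\langle\theta_Q,\gamma\rangle ,
\end{equation}
and at every Lebesgue point $x\in Q$ of $u$
\begin{equation}\label{chain_point}
|u(x)-u_\circ|\lesssim\langle\theta_Q,\gamma\rangle
+\int_Q\frac{\Gamma u(y)^{1/p}}{|x-y|^{n-\delta}}\,dy .
\end{equation}
\end{lemma}

\begin{proof}
For every $A\in W$,
\begin{equation}\label{cube}
\frac1{|A^*|}\int_{A^*}|u-u_{A^*}|^p\lesssim\gamma(A)^p .
\end{equation}
This is classical if $\delta=1$. If $\delta<1$, then \cite[Lemma 2.2]{HV}
states that for each cube $S$ and $\rho\in(0,1)$
\[
\int_S|u-u_S|^p\le c\,\ell(S)^{\delta p}\int_S\int_{S\cap B^n(y,\rho\ell(S))}
\frac{|u(y)-u(z)|^p}{|y-z|^{n+\delta p}}\,dz\,dy ,
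\]
with $c=c(n,p,\delta,\rho)$, and we take $S=A^*$ and $\rho=2\tau/3$.

If $A$ and $B$ in $W$ intersect, then $|A^*\cap B^*|\gtrsim|A^*|+|B^*|$, so
$|u_{A^*}-u_{B^*}|\lesssim\gamma(A)+\gamma(B)$. Likewise
$|u_{Q_0^*}-u_\circ|\lesssim\gamma(Q_0)$. We add these estimates along each
chain and average, and we obtain
$|u_{Q^*}-u_\circ|\lesssim\langle\theta_Q,\gamma\rangle$. Since
$\theta_Q(Q)=1$, inequality \eqref{chain_mean} follows from \eqref{cube}.

Let $S_0\supset S_1\supset\dotsb$ be dyadic cubes containing $x$, with
$S_0\subset Q$, $\tau\ell(Q)/4<\ell(S_0)\le\tau\ell(Q)/2$, and
$\ell(S_{i+1})=\ell(S_i)/2$. By \eqref{cube},
$|u_{S_0}-u_{Q^*}|\lesssim\gamma(Q)$. We have $S_i\subset B^n(y,\tau d(y))$
for all $y\in S_i$. H\"older's inequality, or the $(1,1)$-Poincar\'e
inequality if $\delta=1$, therefore gives
\[
|u_{S_{i+1}}-u_{S_i}|\lesssim\frac1{|S_i|}\int_{S_i}|u-u_{S_i}|
\lesssim\ell(S_i)^{\delta-n}\int_{S_i}(\Gamma u)^{1/p}.
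\]
Since $\sum_i\ell(S_i)^{\delta-n}\chi_{S_i}(y)\lesssim|x-y|^{\delta-n}$,
summation yields \eqref{chain_point}.
\end{proof}

The next lemma produces test functions. For $g\colon W\to[0,\infty)$ let
\[
\dist_g(Q)=\inf\Big\{\sum_{A\in\C}g(A)\;\Big|\;\C\text{ is a chain for }Q\Big\}.
\]
Let $\mathcal N(A)$ consist of the Whitney cubes that can be reached from $A$
in at most $N_0$ steps between intersecting cubes, where $N_0=N_0(n,\tau)$ is
large enough.

\begin{lemma}\label{test}
Let $g\ge0$, $\|g\|<\infty$, and $\lambda\ge0$. There is a bounded smooth
function $u$ on $G$ such that, for all $A\in W$,
\[
u=\min\{\dist_g(A),\lambda\}\ \text{ on }\tfrac12A,\qquad
\int_A\Gamma u\lesssim\|g\chi_{\mathcal N(A)}\|^p .
\]
In particular, $\E(u)\lesssim\|g\|^p$ and $0\le u_\circ\le g(Q_0)\lesssim\|g\|$.
\end{lemma}

\begin{proof}
Let $f=\min\{\dist_g,\lambda\}$. If $A$ and $B$ intersect, then
$|f(A)-f(B)|\le g(A)+g(B)$. Set $u=\sum_Af(A)\varphi_A$, where
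$\{\varphi_A\}$ is the Whitney partition of unity. The function $\varphi_A$
is supported in $A^*$, equals $1$ on $\frac12A$, and satisfies
$|\nabla\varphi_A|\lesssim1/\ell(A)$. On a cube $B\in W$ we thus have
$|\nabla u|\lesssim\ell(B)^{-1}\sum_{B'\cap B\ne\emptyset}g(B')$.

Let $x\in A$. On the ball $B^n(x,\tau d(x))$ the function $d$ lies between
$(1-\tau)d(x)$ and $2d(x)$. So this ball meets a bounded number of Whitney
cubes, all comparable in size to $A$. Consequently $u$ is Lipschitz on it
with constant $\lesssim\ell(A)^{-1}\sum_{\mathcal N(A)}g$, and
$\Gamma u(x)\lesssim\ell(A)^{-\delta p}(\sum_{\mathcal N(A)}g)^p$.
\end{proof}

We also need a product rule.

\begin{lemma}\label{cutoff}
Let $R$ be a cube, and let $\eta$ be a $2/\ell(R)$-Lipschitz function with
$\chi_{2R}\le\eta\le\chi_{3R}$. If $f$ is admissible, then
\[
\E(\eta f)\le c\int_{3R}\Gamma f+c\,\ell(R)^{-\delta p}\int_{G\cap3R}|f|^p,
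\qquad c=c(n,p,\delta).
\]
\end{lemma}

\begin{proof}
For $\delta=1$ this is the Leibniz rule. For $\delta<1$ we consider the cases
$y\in3R$ and $y\notin3R$ separately and find that
\begin{align*}
|(\eta f)(x)-(\eta f)(y)|&\le\chi_{3R}(x)|f(x)-f(y)|\\
&\quad+\big(|\chi_{3R}f|(x)+|\chi_{3R}f|(y)\big)|\eta(x)-\eta(y)| .
\end{align*}
It remains to note that
$\int_{\Rn}|\eta(x)-\eta(y)|^p|x-y|^{-n-\delta p}\,dy\le c\,\ell(R)^{-\delta p}$.
\end{proof}

\section{Conditions for the Sobolev--Poincar\'e inequality}

We treat the three endpoint embeddings together. Define a space $X$ on $G$
and a nondecreasing function $h$ on $(0,1]$ by
\[
\begin{array}{lll}
X=L^{np/(n-\delta p)}(G), & h(r)=r^{n-\delta p}, & \text{if }\delta p<n;\\[2pt]
X=\exp L^{p'}(G), & h(r)=(\log(2/r))^{1-p}, & \text{if }\delta p=n;\\[2pt]
X=L^\infty(G), & h(r)=1, & \text{if }\delta p>n.
\end{array}
\]
We put $h(0)=0$. The space $\exp L^{p'}$ carries the Luxemburg norm of the
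function $\exp(t^{p'})-1$. In each case $\|\chi_E\|_X^p$ is comparable to
$h(|E|^{1/n})$ for $E\subset G$. The embedding theorems in $\Rn$ state that
\begin{equation}\label{embedding}
\|v\|_X\le c(n,p,\delta)\|v\|_{W^{\delta,p}(\Rn)};
\end{equation}
see \cite{DPV}, \cite{M}, and for $\delta p=n$ see \cite{P}, \cite{T}.
Finally, let
\[
W(Q,r)=\{A\in W\mid\diam(Q\cup A)\ge r\}.
\]

\begin{theorem}\label{main}
Let $G$ be a bounded domain in $\Rn$, $n\ge2$, normalized by $\diam(G)\le1$.
Let $1\le p<\infty$, $0<\delta\le1$, and $0<\tau<1$. The following conditions
are equivalent, with constants $c$ independent of $u$, $Q$, $r$, and $t$.

\smallskip
{\rm(A)} Every admissible $u$ satisfies $\|u-u_G\|_X\le c\,\E(u)^{1/p}$.

\smallskip
{\rm(B)} Every $Q\in W$ has a bundle whose load satisfies
\begin{equation}\label{john}
\|\theta_Q\chi_{W(Q,r)}\|_*\le c\,h(r)^{-1/p}\qquad\text{for all }0<r\le1 .
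\end{equation}

{\rm(C)} For every admissible $u$ there is $v\in W^{\delta,p}(\Rn)$ such that
$|u-u_G|\le v$ almost everywhere in $G$ and
$\|v\|_{W^{\delta,p}(\Rn)}\le c\,\E(u)^{1/p}$.

\smallskip
{\rm(D)} Every admissible $u$ satisfies, for all $t>0$,
\[
t^p\,h\big(|\{x\in G\mid|u(x)-u_\circ|>t\}|^{1/n}\big)\le c\,\E(u).
\]

Each constant is bounded in terms of any other one, $n,p,\delta,\tau$, and
$\ell(Q_0)$.
\end{theorem}

\begin{remark}
Condition (B) involves only the sizes and positions of Whitney cubes, and it
does not contain $\tau$. For $p>1$ it reads
\[
\sum_{A\in W(Q,r)}\theta_Q(A)^{p'}\ell(A)^{(\delta p-n)/(p-1)}
\le c\,h(r)^{-1/(p-1)} .
\]
Suppose that each bundle is a single chain $\C$. If $\delta p<n$, then
\eqref{john} implies that $\diam(Q\cup A)\le c\,\ell(A)$ for all $A\in\C$,
which is the John condition. Conversely, such a chain has a bounded number
of cubes of each size, so it satisfies \eqref{john}. If $\delta p=n$, then
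\eqref{john} with $r=\ell(Q)$ says that $\C$ has at most $c\log(2/\ell(Q))$
cubes, which is the quasihyperbolic boundary condition.
\end{remark}

\begin{remark}
The following computation shows what a bundle gains. Divide a unit cube into
halves by a wall with $2^{k(n-1)}$ evenly spaced holes of side $2^{-k-1}$.
Any single chain between the centers of the halves contains a cube of side
$\lesssim2^{-k}$, so its norm $\|\cdot\|_*$ is $\gtrsim2^{k(n/p-\delta)}$.
Now send one chain through each hole, along straight segments. This bundle
uses $\lesssim2^{i(n-1)}$ cubes of side $2^{-i}$, each with load
$\lesssim2^{-i(n-1)}$, and these contribute $\lesssim2^{i(1/p-\delta)}$ to the
norm. If $1<\delta p<n$, the norm of the bundle stays bounded as
$k\to\infty$, while that of every chain tends to infinity.
\end{remark}

We prove here the implications that lead to (D). Section \ref{sec_majorant}
shows that (D) implies (C), and Section \ref{sec_necessity} shows that (D)
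implies (B).

\begin{proof}[Proof that {\rm(C)} implies {\rm(A)} and {\rm(A)} implies {\rm(D)}]
The first implication follows from \eqref{embedding}. For the second one,
$|u_G-u_\circ|\lesssim\|u-u_G\|_{L^1(G)}\lesssim\|u-u_G\|_X$. Hence
$\|u-u_\circ\|_X\lesssim\E(u)^{1/p}$, and we use the inequality
$t\chi_{\{|u-u_\circ|>t\}}\le|u-u_\circ|$.
\end{proof}

\begin{proof}[Proof that {\rm(B)} implies {\rm(D)}]
We use Hedberg's splitting, \cite{He}. Let $x\in Q$ be a Lebesgue point of
$u$, let $0<\rho\le1$, and let $M$ be the Hardy--Littlewood maximal operator.
We claim that
\begin{equation}\label{hedberg}
|u(x)-u_\circ|^p\,h(\rho)\lesssim\E(u)+\rho^nM(\Gamma u)(x).
\end{equation}
Consider the first term in \eqref{chain_point}. By \eqref{john} and H\"older's
inequality, the cubes of $W(Q,\rho)$ contribute
$\lesssim h(\rho)^{-1/p}\E(u)^{1/p}$. If
$2^{-k-1}\rho\le\diam(Q\cup A)<2^{-k}\rho$, then
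$A^*\subset B^n(x,2^{1-k}\rho)$. So the other cubes contribute at most a
constant times
\[
\sum_{k=0}^\infty
\bigg(\frac{(2^{-k}\rho)^nM(\Gamma u)(x)}{h(2^{-k-1}\rho)}\bigg)^{1/p}
\lesssim\bigg(\frac{\rho^nM(\Gamma u)(x)}{h(\rho)}\bigg)^{1/p}.
\]
In the integral in \eqref{chain_point}, the part where $|x-y|\ge\rho$ is
$\lesssim h(\rho)^{-1/p}\E(u)^{1/p}$ by H\"older's inequality. The remaining
part is $\lesssim\rho^\delta M(\Gamma u)(x)^{1/p}$, and
$\rho^{\delta p}\lesssim\rho^n/h(\rho)$. This proves \eqref{hedberg}.

Suppose that $E=\{|u-u_\circ|>t\}$ has positive measure. By the weak type
$(1,1)$ estimate for $M$, there is a Lebesgue point $x\in E$ of $u$ with
$M(\Gamma u)(x)\lesssim\E(u)/|E|$. We apply \eqref{hedberg} at this point
with $\rho=|E|^{1/n}$.
\end{proof}

\section{Majorants in the whole space}\label{sec_majorant}

In this section we assume (D), with constant $c_0$, and we prove (C). If
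$\delta p>n$, then (D) says that
$\|u-u_\circ\|_{L^\infty(G)}\lesssim\E(u)^{1/p}$, and a multiple of a fixed
cutoff function serves as $v$. So let $\delta p\le n$.

Let $0<\varepsilon\le\frac14|\frac12Q_0|$; this number is fixed in Lemma
\ref{one_cube}. For $j\ge0$ we define scales $r_j=2^{-k_j}$ and masses $m_j$
by
\[
\begin{array}{lll}
k_j=j, & m_j=\varepsilon r_j^{\,n}, & \text{if }\delta p<n;\\[2pt]
k_j=2^j-1, & m_j=\varepsilon r_j^{\,n+1}, & \text{if }\delta p=n.
\end{array}
\]
Then $r_0=1$, $r_{j+1}\le r_j/2$, and $h(r_j)/h(r_{j+1})$ is a constant
greater than one. With $c=c(n,p,\delta)$ we have
\begin{equation}\label{scales}
m_jr_j^{-\delta p}\le c\,\varepsilon\,h(r_j),\qquad
h(m_{j+1}^{1/n})\ge c^{-1}h(\varepsilon^{1/n})\,h(r_j).
\end{equation}
This is immediate if $\delta p<n$. If $\delta p=n$, it follows from
$r_j\le c\,h(r_j)$ and
$\log(2/m_{j+1}^{1/n})\le\log(2/\varepsilon^{1/n})+3\log(2/r_j)$.

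Given an admissible $u$, we write
\[
w=|u-u_\circ|,\qquad E_t=\{x\in G\mid w(x)>t\},\qquad
t_0=\bigg(\frac{c_0\E(u)}{h(\varepsilon^{1/n})}\bigg)^{1/p}.
\]
By (D), $|E_t|<m_0$ for $t>t_0$. The cubes in $\D_{k_j}$ are said to be of
\emph{generation} $j$. For such a cube $R$ let
\[
J_R=\{t>t_0\mid\ |E_t\cap3R|<m_j\ \text{ and }\ |E_t\cap2R|\ge m_{j+1}\}.
\]
The sets $E_t$ decrease and $|E_t|\to0$, so $J_R$ is a bounded interval,
possibly empty.

\begin{lemma}\label{stopping}
Let $R_0\supset R_1\supset\dotsb$ be cubes of generations $0,1,\dots$, and
let $t>t_0$. If $|E_t\cap3R_i|\ge m_i$ for some $i$, then $t\in J_{R_j}$ for
some $j$.
\end{lemma}

\begin{proof}
Take the least such $i$. Then $i\ge1$ because $|E_t|<m_0$. Since
$3R_i\subset2R_{i-1}$, we have $t\in J_{R_{i-1}}$.
\end{proof}

For the levels in $J_R$ the set $E_t$ is so sparse in $3R$ that cutting it
off costs less than its capacity. The next lemma makes this precise. For a
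finite union of intervals $I$ we write $\phi_I(s)=|I\cap(0,s)|$.

\begin{lemma}\label{one_cube}
There is a choice of $\varepsilon$, depending only on $n,p,\delta,c_0$, and
$\ell(Q_0)$, with the following property. If $u$ is admissible, $R$ is of
generation $j$, and $I\subset J_R$ is a finite union of intervals, then
\[
|I|^p\,h(r_j)\lesssim\int_{3R}\Gamma(\phi_I\circ w).
\]
\end{lemma}

\begin{proof}
We may assume that $|I|>0$. Let $f=\eta\cdot(\phi_I\circ w)/|I|$, with $\eta$
as in Lemma \ref{cutoff}. Then $0\le f\le1$. The function $\phi_I\circ w$
vanishes outside $\bigcup_{t\in I}E_t$, and it equals $|I|$ on
$\bigcap_{t\in I}E_t$. The sets $E_t$ are nested, so the definition of $J_R$
gives
\[
|\{\phi_I\circ w>0\}\cap3R|\le m_j,\qquad|\{f=1\}|\ge m_{j+1}.
\]
In particular $f_\circ\le m_j/|\frac12Q_0|\le1/4$. We apply (D) to $f$ with
$t=1/2$, and then Lemma \ref{cutoff}:
\[
2^{-p}h(m_{j+1}^{1/n})\le c_0\E(f)
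\le\frac{c\,c_0}{|I|^p}\int_{3R}\Gamma(\phi_I\circ w)
+c\,c_0\,m_jr_j^{-\delta p}.
\]
The ratio $\varepsilon/h(\varepsilon^{1/n})$ tends to zero with
$\varepsilon$. By \eqref{scales} we can therefore fix $\varepsilon$ so that,
for all $j$, the last term is at most half of the left hand side. The second
inequality in \eqref{scales} completes the proof.
\end{proof}

\begin{prop}\label{atoms}
Let $u$ be admissible. There are numbers $a_R\ge0$, indexed by the cubes of
all generations, such that
\[
\sum_Ra_R^p\,h(\ell(R))\lesssim\E(u)
\qquad\text{and}\qquad
w(x)\le t_0+\sum_Ra_R\chi_{7R}(x)
\]
at every Lebesgue point $x\in G$ of $u$.
\end{prop}

\begin{proof}
If $3R$ does not meet $G$, set $a_R=0$. Each generation contains finitely
many other cubes, and we list them all in order of nonincreasing size.
Define recursively
\[
I_R=J_R\setminus\bigcup\{I_{S}\mid S\text{ precedes }R
\text{ and }3S\cap3R\ne\emptyset\},\qquad a_R=|I_R| .
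\]
Each $I_R$ is a finite union of intervals. The construction has two
properties.
\begin{itemize}
\item[(i)] For every $x$, the sets $I_R$ with $x\in3R$ are pairwise disjoint.
\item[(ii)] If $t\in J_R$, then $t\in I_S$ for some $S$ with $R\subset7S$.
\end{itemize}
Indeed, in (ii) either $S=R$ will do, or $t\in I_S$ for a cube $S$ with
$\ell(S)\ge\ell(R)$ and $3S\cap3R\ne\emptyset$.

Let $x$ be a Lebesgue point of $u$, and let $t_0<t<w(x)$. Choose nested cubes
$R_j$ of generation $j$ that contain $x$. The set $E_t$ has density one at
$x$, so $|E_t\cap R_i|\ge r_i^n/2\ge m_i$ for large $i$. By Lemma
\ref{stopping} and (ii), $t\in I_S$ for some $S$ with $x\in7S$. The interval
$(t_0,w(x))$ is thus covered by these sets $I_S$, and the pointwise bound
follows.

By (i), for all $x,y\in G$,
\[
\sum_R\chi_{3R}(x)\,|\phi_{I_R}(w(x))-\phi_{I_R}(w(y))|\le|w(x)-w(y)| .
\]
Since $p\ge1$, the same inequality holds for the $p$th powers of the terms.
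For $\delta<1$ it follows that
\begin{equation}\label{additive}
\sum_R\chi_{3R}\,\Gamma(\phi_{I_R}\circ w)\le\Gamma w\le\Gamma u .
\end{equation}
For $\delta=1$, inequality \eqref{additive} holds almost everywhere by (i)
and the chain rule $\nabla(\phi_I\circ w)=\chi_I(w)\nabla w$. We apply Lemma
\ref{one_cube} with $I=I_R$, sum over $R$, and use \eqref{additive}.
\end{proof}

\begin{proof}[Proof that {\rm(D)} implies {\rm(C)}]
We first spread the coefficients $a_R$ over all dyadic scales. Let
$K_0=\{0\}$ and $K_j=\{k_{j-1}+1,\dots,k_j\}$ for $j\ge1$, and let
$n_j=\sharp K_j$. For $k\in K_j$ and $S\in\D_k$ set
\[
b_S=n_j^{-1}\max\{a_R\mid R\in\D_{k_j},\ R\subset S\},\qquad
\beta_k^p=\sum_{S\in\D_k}b_S^p\,\ell(S)^{n-\delta p}.
\]
If $\delta p<n$, then $b_S=a_S$. If $\delta p=n$, then $n_j^{1-p}$ is
comparable to $h(r_j)$. In both cases
\begin{equation}\label{beta}
\sum_{k\ge0}\beta_k^p\lesssim\sum_Ra_R^p\,h(\ell(R))\lesssim\E(u).
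\end{equation}
A point lies in at most $8^n$ cubes $7R$ of one generation, and
$7R\subset7S$ if $R\subset S$. Hence
\[
\sum_Ra_R\chi_{7R}\le8^nV,\qquad\text{where }V=\sum_Sb_S\chi_{7S}.
\]
We now find a majorant of $V$ whose $W^{\delta,p}(\Rn)$ norm is
$\lesssim\E(u)^{1/p}$.

Suppose that $\delta<1$ or $p=1$. Take Lipschitz functions $\zeta_S$ with
$\chi_{7S}\le\zeta_S\le\chi_{8S}$ and $|\nabla\zeta_S|\lesssim1/\ell(S)$. Let
$v_k=\sum_{S\in\D_k}b_S\zeta_S$ and $\tilde v=\sum_kv_k\ge V$. Then
\[
\|v_k\|_p+2^{-k}\|\nabla v_k\|_p\lesssim2^{-k\delta}\beta_k .
\]
By \eqref{beta} this bounds $\|\tilde v\|_p$, and also $\|\nabla\tilde v\|_1$
if $\delta=p=1$. If $\delta<1$, $m\in\mathbb Z$, and $2^{-m-1}<|z|\le2^{-m}$,
then
\[
|z|^{-\delta}\|\tilde v(\cdot+z)-\tilde v\|_p
\lesssim\sum_{k\ge0}2^{(m-k)\delta}\min\{1,2^{k-m}\}\,\beta_k .
\]
We raise this to the power $p$ and integrate against $|z|^{-n}dz$. By Young's
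inequality for sequences, the $p$th power of the Gagliardo seminorm of
$\tilde v$ is $\lesssim\sum_k\beta_k^p$.

For any $\delta$ and $p$, the function
$f=\sup_Sb_S\ell(S)^{-\delta}\chi_S$ satisfies
$\|f\|_p^p\le\sum_k\beta_k^p$ and $b_S\le\ell(S)^{\delta-n}\int_Sf$. Summing a
geometric series, we get
\begin{equation}\label{potential}
V(x)\lesssim\int_{|x-y|\le4\sqrt n}\frac{f(y)}{|x-y|^{n-\delta}}\,dy,
\qquad\|f\|_p\lesssim\E(u)^{1/p}.
\end{equation}
In the remaining case $\delta=1<p$, this integral is at most a constant times
the Bessel potential of order one of $f$. By Calder\'on's theorem the
$W^{1,p}(\Rn)$ norm of that potential is $\lesssim\|f\|_p$,
\cite[Chapter V]{S}.

Finally, $|u-u_G|\le w+w_G\le8^nV+t_0+w_G$ almost everywhere, and
$t_0+w_G\lesssim t_0+\|V\|_p\lesssim\E(u)^{1/p}$. We majorize this constant
on $G$ by a multiple of a fixed cutoff function.
\end{proof}

\section{Necessity of the chain condition}\label{sec_necessity}

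We complete the proof of Theorem \ref{main}, and then we record some
consequences.

\begin{proof}[Proof that {\rm(D)} implies {\rm(B)}]
Fix $Q\in W$ with midpoint $x_Q$. If $\delta p\le n$, we use the notation of
Section \ref{sec_majorant} and let $\mathcal J=\{j\mid r_j>\ell(Q)/4\}$. If
$\delta p>n$, let $\mathcal J=\{0\}$ and $r_0=1$. For $j\in\mathcal J$ define
\[
U_j=\{A\in W\mid\diam(Q\cup A)\le\Lambda r_j\},
\]
where $\Lambda=\Lambda(n,\tau)\ge1$ is chosen below. Note that $\mathcal J$
is finite, $0\in\mathcal J$, and $U_0=W$. We claim that there is $c_1$,
independent of $Q$, such that
\begin{equation}\label{distance}
\dist_g(Q)\le c_1\sum_{j\in\mathcal J}h(r_j)^{-1/p}\|g\chi_{U_j}\|
\end{equation}
whenever $g\ge0$ and $\|g\|<\infty$.

Let $u$ be the function of Lemma \ref{test} with $\lambda=\dist_g(Q)$, and
let $w=|u-u_\circ|$. Then $w$ is constant on $\frac12Q$, and
$\dist_g(Q)\le w(x_Q)+c\|g\|$. If $\delta p>n$, then (D) gives
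$w(x_Q)\lesssim\|g\|$, and \eqref{distance} follows.

Let $\delta p\le n$, and choose nested cubes $R_j$ of generation $j$ that
contain $x_Q$. Let $t_0<t<w(x_Q)$. If $j\notin\mathcal J$, then
$R_j\subset\frac12Q\subset E_t$, so $|E_t\cap3R_j|\ge m_j$ and
$t\notin J_{R_j}$. By Lemma \ref{stopping}, $t\in J_{R_j}$ for some
$j\in\mathcal J$. Lemma \ref{one_cube} with $I=J_{R_j}$ yields
\[
w(x_Q)\le t_0+\sum_{j\in\mathcal J}|J_{R_j}|
\lesssim\|g\|+\sum_{j\in\mathcal J}h(r_j)^{-1/p}
\Big(\int_{3R_j}\Gamma u\Big)^{1/p}.
\]
If $j\in\mathcal J$ and $A\in W$ meets $3R_j$ at $y$, then
$\diam(A)\le d(x_Q)+|y-x_Q|\lesssim r_j$. We may therefore choose $\Lambda$
so that $\mathcal N(A)\subset U_j$ for all such $A$. By Lemma \ref{test},
$\int_{3R_j}\Gamma u\lesssim\|g\chi_{U_j}\|^p$. This proves \eqref{distance}.

Let $\mathcal K\subset Z$ be the set of all sums
$\sum_{j\in\mathcal J}\theta_j$, where $\theta_j\in Z$ vanishes outside $U_j$
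and $\|\theta_j\|_*<2c_1h(r_j)^{-1/p}$. The set $\mathcal K$ is convex, and it
is open because $U_0=W$. Suppose that it does not meet $\mathcal P_Q$. By the
Hahn--Banach theorem there is $g\ne0$ with $\|g\|<\infty$ such that every
chain $\C$ for $Q$ satisfies
\[
\sum_{A\in\C}g(A)\ge\sup_{\theta\in\mathcal K}\langle\theta,g\rangle
=2c_1\sum_{j\in\mathcal J}h(r_j)^{-1/p}\|g\chi_{U_j}\|>0 .
\]
This contradicts \eqref{distance} for $|g|$. So $\mathcal K$ meets
$\mathcal P_Q$. Being open, it contains a convex combination with rational
coefficients, that is, the load $\theta_Q$ of a bundle.

Let $0<r\le1$. The family $U_j$ meets $W(Q,r)$ only if $r_j\ge r/\Lambda$,
and the numbers $h(r_j)^{-1/p}$ increase geometrically. Therefore
\[
\|\theta_Q\chi_{W(Q,r)}\|_*
\le2c_1\sum_{j\in\mathcal J,\ r_j\ge r/\Lambda}h(r_j)^{-1/p}
\lesssim h(r/\Lambda)^{-1/p}\lesssim h(r)^{-1/p}.\qedhere
\]
\end{proof}

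\begin{remark}\label{lattice}
Let $Y$ be a norm on measurable functions on $G$ that is monotone in $|u|$.
If $\|v\|_Y\le c\|v\|_{W^{\delta,p}(\Rn)}$ for all $v$, then (A) implies, by
(C), that $\|u-u_G\|_Y\le c\,\E(u)^{1/p}$. This applies to the Lorentz
refinement of the Sobolev inequality and to all Hardy inequalities valid in
$W^{\delta,p}(\Rn)$.
\end{remark}

Singular measures are covered as well.

\begin{corollary}\label{trace}
Suppose that $\delta p<n$ and that $G$ supports the Sobolev--Poincar\'e
inequality. Let $n-\delta p<\lambda\le n$ if $p>1$, and $\lambda=n-\delta$ if
$p=1$. Let $\nu$ be a Borel measure on $G$ with
$\nu(G\cap B^n(x,r))\le r^\lambda$ for all balls, and let
$s=\lambda p/(n-\delta p)$. Then every continuous admissible $u$ satisfies
\[
\|u-u_G\|_{L^s(\nu)}\le c\,\E(u)^{1/p}.
\]
\end{corollary}

\begin{proof}
Every point is a Lebesgue point of $u$, and
$|u_G-u_\circ|\lesssim\E(u)^{1/p}$. If $p=1$, we integrate the pointwise bound
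of Proposition \ref{atoms}. If $p>1$, we use \eqref{potential} and the theorem
of David R. Adams that, for these measures and exponents, the Riesz potential
of order $\delta$ is bounded from $L^p(\Rn)$ to $L^s(\nu)$,
\cite[Theorem 7.2.2]{AH}.
\end{proof}

The next corollary compares different exponents. In particular, the
fractional Sobolev--Poincar\'e inequality implies the classical endpoint
inequalities in every bounded domain.

\begin{corollary}
Suppose that {\rm(A)} holds for $(\delta,p)$ and one $\tau$, and that
$\delta p<n$. Then {\rm(A)} holds for all $(\delta_1,p_1)$ with
$\delta\le\delta_1\le1$ and $p\le p_1<\infty$, and for all $\tau\in(0,1)$.
\end{corollary}

\begin{proof}
Take the bundles from (B), and let
$F_\delta=\sum_A\theta_Q(A)\ell(A)^{\delta-n}\chi_A$. For $U\subset W$, the
norm $\|\theta_Q\chi_U\|_*$ is the $L^{p'}$ norm of $F_\delta$ over the union
of $U$. Let $V_k$ be the union of the cubes $A$ with
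$2^{-k-1}<\diam(Q\cup A)\le2^{-k}$. Then $|V_k|\lesssim2^{-kn}$,
$F_{\delta_1}\le2^{-k(\delta_1-\delta)}F_\delta$ almost everywhere on $V_k$,
and $\|F_\delta\|_{L^{p'}(V_k)}\lesssim2^{k(n/p-\delta)}$. By H\"older's
inequality,
$\|F_{\delta_1}\|_{L^{p_1'}(V_k)}\lesssim2^{k(n/p_1-\delta_1)}$. The
$\ell^{p_1'}$ norm of these numbers over $1\ge2^{-k}\ge r$ gives \eqref{john}
for $(\delta_1,p_1)$.
\end{proof}

\section{Conditions for the $(q,p)$-Poincar\'e inequality with $q\le p$}

With single chains and $\omega\equiv1$, the condition in the next theorem is
that of \cite[Theorem 3.1]{HV}, with the length of a chain counted as its
number of cubes. The necessity is a duality argument, and it does not use
Sections \ref{sec_majorant} and \ref{sec_necessity}.

\begin{theorem}\label{small_q}
Let $1\le q\le p<\infty$, $p>1$, $0<\delta\le1$, and $0<\tau<1$. A bounded
domain $G$ supports \eqref{qp} if and only if there are bundles for the cubes
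$Q\in W$ and a weight $\omega\colon W\to(0,\infty)$ such that the numbers
\[
b(A)=\omega(A)^{1-q}\,|A|^{q(\delta/n-1/p)}
\sum_{Q\in W}\theta_Q(A)\,\langle\theta_Q,\omega\rangle^{q-1}|Q|
\]
belong to $\ell^{p/(p-q)}(W)$. For $q=p$ this means that they are bounded.
\end{theorem}

\begin{proof}
Suppose that the condition holds. Jensen's inequality gives
$\langle\theta_Q,\gamma\rangle^q\le\langle\theta_Q,\omega\rangle^{q-1}
\langle\theta_Q,\omega^{1-q}\gamma^q\rangle$. By \eqref{chain_mean} and
H\"older's inequality,
\[
\int_G|u-u_G|^q\lesssim\sum_Q|Q|\langle\theta_Q,\gamma\rangle^q
\le\sum_Ab(A)\Big(\int_{A^*}\Gamma u\Big)^{q/p}\lesssim\E(u)^{q/p}.
\]

Conversely, assume \eqref{qp}. We apply it to the functions of Lemma
\ref{test} and let $\lambda\to\infty$. This gives
\begin{equation}\label{discrete}
\sum_{Q\in W}|Q|\dist_g(Q)^q\le c_2\|g\|^q,\qquad g\ge0 .
\end{equation}
We first choose bundles that serve all $g$ at once. Let $W'\subset W$ be
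finite, and consider
\[
F(\theta,\sigma)=\sum_{Q\in W'}|Q|\,\langle\theta_Q,\sigma^{1/p}\rangle^q,
\qquad\theta\in\prod_{Q\in W'}\mathcal P_Q,\quad\sigma\in\Sigma,
\]
where $\Sigma=\{\sigma\ge0\mid\sum_A\sigma(A)\ell(A)^{n-\delta p}\le1\}$. The
set $\Sigma$ is convex, and it is compact in the topology of pointwise
convergence. The function $F$ is convex in $\theta$ and continuous in
$\sigma$. It is concave in $\sigma$, because
$\sigma\mapsto\langle\theta_Q,\sigma^{1/p}\rangle^p$ is concave and $q\le p$.
Under these conditions Ky Fan's minimax theorem, \cite{F}, states that
$\inf_\theta\max_\sigma F=\max_\sigma\inf_\theta F$. The right hand side is at
most $c_2$ by \eqref{discrete}. So there are $\theta_Q\in\mathcal P_Q$ with
\begin{equation}\label{linear}
\sum_{Q\in W'}|Q|\langle\theta_Q,g\rangle^q\le2c_2\|g\|^q
\qquad\text{for all }g\ge0 .
\end{equation}
In particular $\|\theta_Q\|_*\le(2c_2/|Q|)^{1/q}$, and $Z$ is reflexive since
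$p>1$. Let $W'$ increase to $W$ and pass to a diagonal subsequence. The weak
limits $\bar\theta_Q$ satisfy \eqref{linear} with $W'=W$, and by Mazur's
theorem they lie in the norm closure of $\mathcal P_Q$. For each $Q$ we now
pick a bundle whose load $\theta_Q$ satisfies
$\|\theta_Q-\bar\theta_Q\|_*\le1$. Then $Tg(Q)=\langle\theta_Q,g\rangle$
obeys
\[
\Big(\sum_Q|Q|\,|Tg(Q)|^q\Big)^{1/q}\le c_3\|g\| .
\]

The weight comes from Emilio Gagliardo's converse to the Schur test,
\cite{Ga}, whose proof we recall. For $g>0$ let
\[
Sg(A)=\Big(\ell(A)^{\delta p-n}\sum_Q|Q|\,\theta_Q(A)\,Tg(Q)^{q-1}\Big)^{1/(p-1)} .
\]
The map $S$ preserves order. The adjoint of $T$ has norm at most $c_3$, so
$\|Sg\|^{p-1}\le c_3^q\|g\|^{q-1}$. Thus $\|Sg\|\le c_4=c_3^{q/(p-1)}$ when
$\|g\|\le1$. Choose $\omega_0>0$ with $\|\omega_0\|\le1/2$, and set
$\omega_{k+1}=\omega_0+S\omega_k/(2c_4)$. The sequence increases and stays in
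the unit ball. By monotone convergence its limit $\omega$ satisfies
$\|\omega\|\le1$ and $S\omega\le2c_4\omega$. The last inequality means that
\[
b(A)\le(2c_4)^{p-1}\big(\omega(A)^p\ell(A)^{n-\delta p}\big)^{(p-q)/p},
\]
and therefore $b\in\ell^{p/(p-q)}(W)$.
\end{proof}

\end{document}
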